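\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pia}{\pi_0^{\mathbb{A}^1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
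\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Morel's conjecture for varieties with a dense orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\mathbb{A}^1$-homotopy theory, $H$-spaces, almost homogeneous varieties.}
\subjclass[2020]{Primary 14F42; Secondary 14L30, 14M17}

\begin{document}

\begin{abstract}
Over an arbitrary field, we show that the sheaf of $\A^1$-connected components of a smooth variety is $\A^1$-invariant whenever a smooth algebraic group acts with a dense separable orbit. The same holds for classifying spaces of smooth algebraic groups and for spaces with a Mal'tsev operation. The statement fails for orbits of codimension one. In every positive characteristic it also fails for a homogeneous variety with non-reduced stabiliser.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a field $k$, possibly finite or imperfect. We write $Sm/k$ for the smooth separated $k$-schemes of finite type, and we call a simplicial presheaf on $Sm/k$ a space. Inverting the Nisnevich local equivalences and the projections $\cY\times\A^1\to\cY$ gives the homotopy category $\mathbf{H}(k)$ of \cite{mv,jar}. A space $\cY$ determines a presheaf
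$$\pia(\cY):U\mapsto Hom_{\mathbf{H}(k)}(U,\cY),$$
which is $\A^1$-invariant by construction. Morel predicted that its Nisnevich sheafification $a_{Nis}(\pia(\cY))$ has the same property \cite[Conjecture 1.12]{mor}.

\begin{conjecture}\label{conj}
The sheaf $F=a_{Nis}(\pia(\cY))$ is $\A^1$-invariant: $F(U)\cong F(\A^1_U)$ for all $U\in Sm/k$.
\end{conjecture}

Ayoub \cite{ay2} showed that this fails for some spaces, so the problem is to find the spaces for which it holds. Choudhury \cite{ch} proved it for an $H$-group $\cX$, and for an $\cX$-space $\cY$ such that $\pia(\cX)(R)$ is transitive on $\pia(\cY)(R)$ for all essentially smooth henselian local $R$. This is a strong condition: even on a homogeneous variety $X$ of an algebraic group $G$, the group $G(K)$ may have many orbits on $X(K)$ for a field $K$. Other known cases include smooth split toric varieties \cite{wen} and non-uniruled proper surfaces \cite{bhs1}. For the \'etale classifying space $B_{et}G$, the conjecture is known when $G$ is connected reductive in characteristic zero, when $G$ is $O_n$ or $PGL_n$ under restrictions on the characteristic \cite{ekw}, and when $G$ is semisimple and simply connected \cite{bhs2}.

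We extend Choudhury's theorem as follows. Algebraic groups are of finite type, but need not be affine or connected.

\begin{theorem}\label{main}
Conjecture \ref{conj} holds over any field in each of the following cases.
\begin{enumerate}
\item $\cY=X\in Sm/k$, and a smooth algebraic group with Lie algebra $\fg$ acts on $X$ so that $\fg\otimes\cO_X\to T_X$ is surjective on a dense open subset.
\item $\cY=B_{et}G$ for a smooth algebraic group $G$.
\item $\cY$ has a Mal'tsev operation, that is, a morphism $\mu:\cY^3\to\cY$ in $\mathbf{H}(k)$ satisfying $\mu(a,b,b)=a$ and $\mu(a,a,b)=b$.
\item There is a morphism $\cX\times\cY\to\cY$ in $\mathbf{H}(k)$ such that, for every essentially smooth henselian local $R$, the elements of $\pia(\cX)(R)$ act injectively on $\pia(\cY)(R)$ and can move any element to any element.
\end{enumerate}
In all these cases $F(U)\to F(k(U))$ is injective for connected $U\in Sm/k$.
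\end{theorem}

Case (1) is the principal result. Its hypothesis says that each geometric component of $X$ contains a dense open subset lying in one separable orbit. No rational point is required, and nothing is assumed about the remaining orbits. Case (4) contains Choudhury's theorem, with no associativity and no base point. The next theorem shows that the natural ways of weakening the hypotheses all fail.

\begin{theorem}\label{sharp}
Conjecture \ref{conj} is false for the following smooth schemes.
\begin{enumerate}
\item Over any field, the variety of $2\times2$ matrices of determinant different from $1$. Here $SL_2$ acts generically freely, with general orbit of codimension one.
\item Over any field, a commutative monoid in $Sm/k$, which is in particular an $H$-space.
\item Over any perfect field of characteristic $p>0$, a homogeneous variety $GL_{p^2}/H$, where $H$ is an explicit non-reduced subgroup scheme.
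\end{enumerate}
\end{theorem}

In section \ref{s:hom} we replace transitivity by a local condition near the diagonal (definition \ref{def:lh}) and prove cases (2)--(4) of theorem \ref{main}. Case (1) is theorem \ref{dense}. The counterexamples are in section \ref{s:app}.

\section{Generalities on $\A^1$-connected components}

In this section we fix a space $\cY$ and put $h=\pia(\cY)$ and $F=a_{Nis}(h)$. We extend these functors to essentially smooth schemes by filtered colimits. A \emph{smooth henselian ring} will mean a ring $A=\cO^h_{U,u}$ with $U\in Sm/k$ and $u\in U$. We have $h(A)=F(A)$ and $h(\Frac A)=F(\Frac A)$. We write $A\{t_1,\dots,t_d\}$ for the henselisation of $A[t_1,\dots,t_d]$ at $(\fm_A,t_1,\dots,t_d)$.

We use three standard properties.
\begin{itemize}
\item[(H1)] $h(U)\to h(\A^1_U)$ is bijective.
\item[(H2)] If an open subset $U\subset X$ and an \'etale morphism $V\to X$ form an elementary distinguished square, then $h(X)\to h(U)\times_{h(U\times_XV)}h(V)$ is surjective.
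\item[(H3)] $\pi_0(\cY(A))\to h(A)$ is surjective for every smooth henselian ring $A$.
\end{itemize}
Property (H2) holds because an $\A^1$-fibrant model of $\cY$ sends the square to a homotopy cartesian square \cite[Remark 3.1.15]{mv}. Property (H3) is \cite[Corollary 2.3.22]{mv}.

Let $A$ be a ring, $P\in A[t]$ a monic polynomial, and $D=V(P)\subset\A^1_A$. An \emph{\'etale neighbourhood} of $D$ is an affine \'etale $\A^1_A$-scheme $N$ such that $N\to\A^1_A$ is an isomorphism over $D$. If $A$ is henselian local, the colimit of the rings $\cO(N)$ is the product of the henselian local rings of $\A^1_A$ at the closed points of $D$.

\begin{lemma}\label{glue}
Let $A$ be a smooth henselian ring, and let $D,N$ be as above. If $\alpha\in h(\A^1_A\setminus D)$ and $\beta\in h(N)$ agree on $N\setminus D$, then they are pullbacks of one element of $h(A)$.
\end{lemma}

\begin{proof}
The data descend to an elementary distinguished square in $Sm/k$. By (H2) both classes come from one element of $h(\A^1_A)$. Now apply (H1).
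\end{proof}

The next lemma is a relative form of the argument with Gabber's presentation lemma in \cite{cthk,mor}; compare \cite{ss}. In our situation Weierstrass preparation is enough.

\begin{lemma}\label{key}
Let $A$ be a smooth henselian ring, $B=A\{t_1,\dots,t_d\}$ and $b\in B\setminus\fm_AB$. If $\beta\in h(B)$ and $c\in h(A)$ have the same image in $h(B[1/b])$, then $\beta$ is the image of $c$.
\end{lemma}

\begin{proof}
We may assume that $b$ is not a unit, so $d\geq1$. After a substitution $t_i\mapsto t_i+t_d^{n_i}$ for $i<d$, we have $b\notin(\fm_A,t_1,\dots,t_{d-1})$. Replacing $A$ by $A\{t_1,\dots,t_{d-1}\}$, we reduce to $B=A\{t\}$.

Let $n$ be the order in $t$ of $b$ modulo $\fm_A$. The ring $B/bB$ is a henselian local ring of a finite type $A$-scheme at an isolated point of the closed fibre. Hence it is finite over $A$. By Nakayama's lemma it is generated by $1,\dots,t^{n-1}$, so $bB$ contains a monic $P\in A[t]$ of degree $n$. Comparing orders modulo $\fm_A$ shows that $P\equiv t^n$ and that $P/b$ is a unit.

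Thus $B$ is the colimit over the \'etale neighbourhoods of $D=V(P)$. On a suitable neighbourhood $N$, the class $\beta$ is defined and agrees with $c$ on $N\setminus D$. By lemma \ref{glue}, both $\beta$ and $c|_{\A^1_A\setminus D}$ come from some $c'\in h(A)$. The section $t=1$ avoids $D$, so $c'=c$.
\end{proof}

The following reduction is due to Choudhury \cite{ch}. We include the proof to show that it needs no assumption on $k$.

\begin{lemma}\label{reduction}
Suppose that $h(A)\to h(\Frac A)$ is injective for every smooth henselian ring $A$. Then $F(U)\to F(k(U))$ is injective for every connected $U\in Sm/k$, and $F$ is $\A^1$-invariant.
\end{lemma}

\begin{proof}
Two sections of $F$ on $U$ which agree at the generic point agree in every Nisnevich stalk, so they are equal. This proves the first claim.

Let $\sigma\in F(\A^1_U)$ and $K=k(U)$. By the first claim applied to $\A^1_U$, it suffices to show that $\sigma$ is constant on $\A^1_K$. By (H1) it suffices to lift $\sigma$ to $h(\A^1_K)$. There is a lift $\alpha\in h(V)$ over a dense open $V\subset\A^1_K$. Let $c$ be a point outside $V$. There is a lift $\beta$ over a connected Nisnevich neighbourhood $N\to V\cup\{c\}$ of $c$ having one point above $c$. The two lifts agree at the generic point of $N$. After removing finitely many other closed points from $N$, they agree on $N\setminus\{c\}$. By (H2) we obtain a lift over $V\cup\{c\}$. Repeat this for the finitely many remaining points.
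\end{proof}

\section{Locally homogeneous spaces}\label{s:hom}

Lemma \ref{key} compares a class with a constant class. In this section we make an arbitrary class constant by doubling the variables. Comparing the two projections near the diagonal is a device familiar from rigidity theorems in $K$-theory; see \cite{gab}.

For $A=\cO^h_{U,u}$, let $A^{(2)}$ be the henselian local ring of $U\times U$ at the image of $u$ under the diagonal. The projections and the diagonal give
$$p_1,p_2:A\to A^{(2)},\qquad \delta:A^{(2)}\to A,\qquad \delta p_1=\delta p_2=id.$$
An \emph{operation over} a smooth henselian ring $B$ is a family of maps $\tau_R:h(R)\to h(R)$, natural in the $B$-algebras $R$ that are essentially smooth over $k$.

\begin{definition}\label{def:lh}
The space $\cY$ is \emph{locally homogeneous} if, for every smooth henselian ring $A$ and every $x\in h(A)$, there is an operation $\tau$ over $B=A^{(2)}$ such that
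\begin{enumerate}
\item $\tau_B(p_1x)=p_2x$;
\item $\tau_A$ is injective, where $A$ is a $B$-algebra through $\delta$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{criterion}
If $\cY$ is locally homogeneous, then $F$ is $\A^1$-invariant, and $F(U)\to F(k(U))$ is injective for every connected $U\in Sm/k$.
\end{theorem}

\begin{proof}
We check the hypothesis of lemma \ref{reduction}. Let $A=\cO^h_{U,u}$, and let $x,y\in h(A)$ agree in $h(A[1/a])$ for some $a\neq0$. Put $B=A^{(2)}$ and $b=p_1(a)$, and choose $\tau$ for $x$.

The second projection is smooth and the diagonal is a section of it. Hence $p_2$ identifies $B$ with $A\{t_1,\dots,t_d\}$. The ring $B/p_2(\fm_A)B$ is a henselian local ring of $U\otimes_k\kappa(u)$ at a point above $u$. It is faithfully flat over $A$ through $p_1$, so $b\notin p_2(\fm_A)B$.

In $h(B[1/b])$ we have $\tau(p_1y)=\tau(p_1x)=p_2x$. Lemma \ref{key} gives $\tau_B(p_1y)=p_2x=\tau_B(p_1x)$ in $h(B)$. Applying $\delta$ we get $\tau_A(y)=\tau_A(x)$, and so $y=x$.
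\end{proof}

\begin{corollary}
The spaces in cases (2), (3) and (4) of theorem \ref{main} are locally homogeneous. Hence the theorem holds for them.
\end{corollary}

\begin{proof}
Let $x\in h(A)$ and $B=A^{(2)}$. Recall that $\pia$ commutes with finite products.

In case (2), by (H3), $x$ is the class of a $G$-torsor $E$ over $A$. The sheaf of isomorphisms from $p_1^*E$ to $p_2^*E$ is a smooth separated algebraic space over $B$, with a point over the residue field. By Hensel's lemma it has a $B$-point. So we can take $\tau=id$.

In case (3), take $\tau(y)=\mu(y,p_1x,p_2x)$. Then $\tau_B(p_1x)=p_2x$ and $\tau_A(y)=\mu(y,x,x)=y$.

In case (4), let $\tau$ be the action of an element of $\pia(\cX)(B)$ that moves $p_1x$ to $p_2x$.
\end{proof}

\section{Varieties with a dense orbit}

In this section a smooth algebraic group $G$, with Lie algebra $\fg$, acts on $X\in Sm/k$, and $h=\pia(X)$. The group $G(R)$ acts on $h(R)$. For a field-valued point $x$ of $X$, let $\fg x\subset T_xX$ be the subspace spanned by the image of $\fg$. We will use affine lines to move in the directions that $\fg x$ misses.

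\begin{definition}
A \emph{family of lines} is a morphism $\Phi:M\times\A^1\to X$, with $M\in Sm/k$, such that $e=\Phi(-,0):M\to X$ is smooth. For a field-valued point $m$ of $M$, the \emph{velocity} $\dot\Phi(m)\in T_{e(m)}X$ is the derivative of $\Phi(m,-)$ at $0$.

We say that $X$ is \emph{spanned by orbits and lines} if, for every $x\in X(\bar k)$, the space $T_xX$ is spanned by $\fg x$ and the velocities $\dot\Phi(m)$, where $\Phi$ ranges over all families of lines and $m\in M(\bar k)$ over the points with $e(m)=x$.
\end{definition}

Families of lines are a local version of Gromov's sprays \cite{gro}. We prove two statements about them.

\begin{proposition}\label{move}
Suppose that $X$ is spanned by orbits and lines. Let $B$ be a smooth henselian ring, and let $x_0,x_1\in X(B)$ agree over the residue field. Then $gx_0=x_1$ in $h(B)$ for some $g\in G(B)$.
\end{proposition}

\begin{proposition}\label{lines}
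If $\fg\otimes\cO_X\to T_X$ is surjective on a dense open subset, then $X$ is spanned by orbits and lines.
\end{proposition}

We first draw the consequence that we want.

\begin{theorem}\label{dense}
If $X$ is spanned by orbits and lines, then $X$ is locally homogeneous. In particular, theorem \ref{main} holds in case (1).
\end{theorem}

\begin{proof}
By (H3), an element of $h(A)$ comes from some $x\in X(A)$. The points $p_1x$ and $p_2x$ agree over the residue field of $A^{(2)}$. Let $\tau$ be the translation by the element $g$ given by proposition \ref{move}. This proves the first claim. The second follows from proposition \ref{lines} and theorem \ref{criterion}.
\end{proof}

Both propositions rest on a lemma which deforms a rational curve while prescribing the shape of its poles. Consider the following data.
\begin{itemize}
\item A smooth henselian ring $R$, with maximal ideal $\fm$ and residue field $\kappa$.
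\item A monic $P\in R[t]$ of positive degree. Put $D=V(P)$ and $C=\PP^1_R\setminus D$, which is affine. Let $O_0$ be the $P$-adic completion of $\kappa[t]$, and put $K_0=O_0[1/P]$.
\item A closed subscheme $\Sigma\subset C$, finite and flat over $R$, and a morphism $\xi:\Sigma\to X$.
\item A morphism $\Psi:M\times\Gm\to X$ with $M\in Sm/k$.
\item A morphism $\phi_0:C_\kappa\to X$ and a point $m_0\in M(O_0)$, such that $\phi_0=\xi$ on $\Sigma_\kappa$ and $\phi_0=\Psi(m_0,P)$ in $X(K_0)$.
\end{itemize}
Let $\Lambda$ be the image of the differential $m_0^*T_M\to\phi_0^*T_X\otimes K_0$ of $\Psi$ along $M$. Assume that $\Lambda$ spans the target over $K_0$. Then $\phi_0^*T_X$ extends to a vector bundle $\cN$ on $\PP^1_\kappa$ whose completion along $D_\kappa$ is $\Lambda$.

\begin{lemma}\label{patch}
Suppose that $H^1(\PP^1_\kappa,\cN)=0$ and that
\begin{equation}\label{onto}
H^0(\PP^1_\kappa,\cN)\oplus\big(\fg\otimes_k\cO(\Sigma_\kappa)\big)\to H^0(\Sigma_\kappa,\cN|_{\Sigma_\kappa})
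\end{equation}
is surjective. Then there are a morphism $\phi:C\to X$, an \'etale neighbourhood $N$ of $D$, a morphism $m:N\to M$ and an element $g\in G(\Sigma)$ such that
\begin{equation}\label{eqs}
\phi=\Psi(m,P)\ \text{ on }N\setminus D,\qquad \phi|_\Sigma=g\xi.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a formal solution.} Put $R_n=R/\fm^{n+1}$, and let $O_n$ be the $P$-adic completion of $R_n[t]$. We construct compatible $\phi_n:C_{R_n}\to X$, $m_n\in M(O_n)$ and $g_n\in G(\Sigma_{R_n})$, with $\phi_n=\Psi(m_n,P)$ over $O_n[1/P]$ and $\phi_n=g_n\xi$ on $\Sigma_{R_n}$. Start with $g_0=1$.

Given the triple at level $n$, lift its three entries to level $n+1$. This is possible because the sources are affine and the targets are smooth. All the sources are flat over $R_{n+1}$. So the errors in the two equations lie in the target of the following map, tensored over $\kappa$ with $\fm^{n+1}/\fm^{n+2}$, and this map describes the effect of changing the lifts:
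\begin{align*}
H^0(C_\kappa,\cN)\oplus m_0^*T_M\oplus\big(\fg\otimes\cO(\Sigma_\kappa)\big)&\to(\Lambda\otimes K_0)\oplus H^0(\Sigma_\kappa,\cN|_{\Sigma_\kappa}),\\
(v,w,\gamma)&\mapsto\big(v-d\Psi(w),\ v|_{\Sigma_\kappa}-\gamma\xi\big).
\end{align*}
The first component has cokernel $H^1(\PP^1_\kappa,\cN)=0$. On its kernel, $v$ ranges over $H^0(\PP^1_\kappa,\cN)$. By \eqref{onto} the map is surjective, so the errors can be corrected.

In the limit we get $\hat g\in G(\Sigma_{\hat R})$ and $\hat m\in M(\prod_{c}\hat\cO_c)$. Here $\hat\cO_c$ denotes the completed local ring of $\PP=\PP^1_{\hat R}$ at a closed point $c$, and the product is over the closed points of $D$.

\emph{Step 2: algebraisation over $\hat R$.} For each closed point $c$ of $\PP$, put $S_c=\Spec\hat\cO_c\setminus D$. Define $\psi_c:S_c\to X$ to be $\Psi(\hat m,P)$ if $c\in D$, and the limit of the $\phi_n$ otherwise. It agrees with $\phi_n$ modulo $\fm^{n+1}$.

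Choose an affine open $X'\subset X$ such that $V=\phi_0^{-1}(X')$ is nonempty. Let $c$ be one of the finitely many points of $\PP^1_\kappa\setminus V$. The open set $\psi_c^{-1}(X')$ contains the prime $\fm\hat\cO_c$. So it contains $\Spec\hat\cO_c[1/q_c]$ for some non-unit $q_c\notin\fm\hat\cO_c$. By Weierstrass preparation, $\Spec(\hat\cO_c/q_c)$ is an effective Cartier divisor of $\PP$, finite and flat over $\hat R$. Let $E$ be the sum of these divisors. Its support contains $D$.

Let $a\in\cO(X')$, and choose $j$ such that $q_c^j\psi_c^*a\in\hat\cO_c$ for all $c\notin V$. Then $\phi_n^*a$ extends uniquely to a section of $\cO(jE)$ on $\PP^1_{R_n}$, since this can be checked in the completed local rings. These sections are compatible. By the theorem on formal functions they come from a section of $\cO(jE)$ on $\PP$, which we view as a function $\hat a$ on $\PP\setminus E$.

The rings $\cO(\PP\setminus E)$, $\hat\cO_c[1/q_c]$ for $c\notin V$, and $\hat\cO_c$ for $c\in V$ are noetherian domains in which $\fm$ generates a proper ideal. So they are $\fm$-adically separated. It follows that $a\mapsto\hat a$ is a ring homomorphism, and that the resulting morphism $\hat\phi:\PP\setminus E\to X'$ agrees with every $\psi_c$ away from $E$.

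The flat morphisms $S_c\to C_{\hat R}$ are jointly surjective. Thus $\hat\phi$ extends over a faithfully flat extension of each local ring of $C_{\hat R}$. Since $X$ is separated and the complement of $E$ stays schematically dense under flat base change, these extensions descend. We obtain $\hat\phi:C_{\hat R}\to X$ inducing all the $\psi_c$. In particular $\hat\phi=\hat g\xi$ on $\Sigma_{\hat R}$.

\emph{Step 3: approximation.} We use the theorem of Artin and Popescu \cite{art,pop}: if $S$ is an excellent henselian local ring, then a functor on $S$-algebras that commutes with filtered colimits and has an $\hat S$-point has an $S$-point. Apply it first to the henselian local rings $S$ of $\PP$ at the closed points of $D$, and to the functor
$$S'\mapsto\{m\in M(S'):\Psi(m,P)=\hat\phi\text{ in }X(S'[1/P])\}.$$
This replaces $\hat m$ by a morphism defined on an \'etale neighbourhood of $D_{\hat R}$. So \eqref{eqs} has a solution $(\phi,N,m,g)$ over $\hat R$. Such a solution consists of finitely presented data. A second application of the theorem, with $S=R$, gives a solution over $R$.
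\end{proof}

The next proof attaches conjugate lines to a constant curve. This follows Koll\'ar's use of combs on proper varieties \cite{kol}. The resulting curve has poles, and we remove them by a local homotopy, as in the ghost homotopies of \cite{bhs1,bs}.

\begin{proof}[Proof of proposition \ref{move}]
Let $\kappa$ be the residue field of $B$, let $x\in X(\kappa)$ be the common reduction of $x_0$ and $x_1$, and put $T=T_xX$.

Choose a closed point of $X$ in the closure of the image of $x$. Taking a disjoint union of finitely many families, we find one family $\Phi:M\times\A^1\to X$ and an integer $r\geq1$ with the following property. Let $Y$ be the open subset of the $r$-fold fibre product $M\times_X\dots\times_XM$ where the $r$ velocities and $\fg$ span the tangent space. Then $Y$ has a point above the chosen closed point. The morphism $Y\to X$ is smooth, hence open, so its fibre over $x$ is smooth and nonempty. Thus there are a finite separable extension $L/\kappa$ and points $m_1,\dots,m_r\in M(L)$ above $x$ whose velocities $v_i$ span $T\otimes L$ modulo $\fg x$.

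Choose distinct closed points $c_1,\dots,c_r$ of $\A^1_\kappa\setminus\{0,1\}$ whose residue fields $L_i$ are separable over $\kappa$ and contain $L$. If $\kappa$ is infinite, use primitive elements of $L$. If $\kappa$ is finite, use points whose degrees are multiples of $[L:\kappa]$. Let $\theta_i\in L_i$ be the value of $t$ at $c_i$, and let $P\in B[t]$ be a monic lift of the product of the minimal polynomials of the $\theta_i$. Then $O_0=\prod_iL_i[[t-\theta_i]]$.

We apply lemma \ref{patch} with $R=B$, with $M\times\A^1$ in place of $M$, and with
$$\Psi\big((m,s),w\big)=\Phi(m,s/w).$$
Take for $\phi_0$ the constant map $x$, and for $m_0$ the point equal to $(m_i,0)$ on the $i$-th factor of $O_0$. Take $\Sigma=\{t=0\}\sqcup\{t=1\}$ and $\xi=(x_0,x_1)$.

Since $e$ is smooth, the $i$-th component of $\Lambda$ is generated by $T$ and $v_i/(t-\theta_i)$. So $\cN$ contains $T\otimes\cO$ with torsion quotient, and $H^1(\cN)=0$. The global sections of $\cN$ include the constants $T$ and the functions
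$$\Tr_{L_i/\kappa}\Big(\frac{av_i}{t-\theta_i}\Big),\qquad a\in L_i.$$
The value of such a function at $1$ minus its value at $0$ is $\Tr_{L_i/\kappa}\big(av_i/(\theta_i(1-\theta_i))\big)$. The trace forms are nondegenerate, so a linear form on $T$ that kills all these differences kills every $v_i$. If it also kills $\fg x$, it is zero. Hence \eqref{onto}, whose target is $T\oplus T$, is surjective.

The lemma gives $\phi:\PP^1_B\setminus D\to X$, a morphism $(m,s):N\to M\times\A^1$ and elements $g_0,g_1\in G(B)$, such that $\phi=\Phi(m,s/P)$ on $N\setminus D$ and $\phi(i)=g_ix_i$ for $i=0,1$. On $N\setminus D$, the map $u\mapsto\Phi(m,us/P)$ is an $\A^1$-homotopy from $e\circ m$ to $\phi$. The morphism $e\circ m$ is defined on all of $N$. By lemma \ref{glue}, the class of $\phi$ in $h(\A^1_B\setminus D)$ comes from $h(B)$. Therefore $g_0x_0=g_1x_1$ in $h(B)$, and we take $g=g_1^{-1}g_0$.
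\end{proof}

To prove proposition \ref{lines} we need one line through each point. Its pole must have a shape that is defined over $k$, even if the line itself is defined only over an inseparable extension.

\begin{lemma}\label{oneline}
Suppose that $k$ is separably closed and $G$ is connected. Let $y\in X(k)$, and let $x\in X(\bar k)$ lie in the closure of the orbit of $y$. Then there are a $k$-homomorphism $\lambda:\Gm\to G$ and $\gamma\in G(\bar k[t])$ such that
$$f(u)=\gamma(u^{-1})\lambda(u)y$$
extends to a morphism $f:\A^1_{\bar k}\to X$ with $f(0)=x$.
\end{lemma}

\begin{proof}
We use the structure theory of algebraic groups as in \cite{mil}. First, $G_{\bar k}$ has a maximal torus $T$ that is defined over $k$. For affine $G$ this is Grothendieck's theorem. In general, the quotient of $G$ by its centre is affine. Let $S$ be a $k$-torus of this quotient that is maximal over $\bar k$, and let $\tilde S\subset G$ be its inverse image. After conjugation, a maximal torus $T$ of $G_{\bar k}$ lies in $\tilde S_{\bar k}$. The commutator pairing on $S\times S$ is trivial, because $S(\bar k)$ is divisible and has dense torsion. So $\tilde S$ is commutative. For $n$ invertible in $k$ the group $\tilde S[n]$ is \'etale, so all its points are rational. Hence $T$ is the closure of a set of $k$-points, and is defined over $k$. As $k$ is separably closed, so are its cocharacters.

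Put $O=\bar k[[u]]$ and $K=\bar k((u))$. Since $x$ lies in the closure of the orbit, there is $\ell\in G(K)$ such that $\ell y$ belongs to $X(O)$ and specialises to $x$. Let $U\rtimes T$ be a Borel subgroup of the largest smooth connected affine subgroup of $G_{\bar k}$. By Chevalley's theorem, $G_{\bar k}/UT$ is proper. The projection from $G_{\bar k}$ is smooth, so
$$G(K)=G(O)\,U(K)\,T(K).$$
Every element of $T(K)$ lies in $T(O)\lambda(u)$ for some cocharacter $\lambda$, and $T(O)$ normalises $U(K)$. Also $U(K)=U(O)\,U(\bar k[u^{-1}])$, by induction along a central series with quotients $\mathbb{G}_a$. Hence
$$\ell=g(u)\,n(u^{-1})\,\lambda(u),\qquad g\in G(O),\quad n\in U(\bar k[t]).$$
Put $\gamma=g(0)n$. Then $f(u)=g(0)g(u)^{-1}\ell y$ is regular at $u=0$, with value $x$.
\end{proof}

We now deform this line. For free $\A^1$-curves on homogeneous spaces in the logarithmic setting, compare \cite{cz}.

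\begin{proof}[Proof of proposition \ref{lines}]
A family of lines over the separable closure of $k$ is defined over a finite separable extension $k'$. Composing with the \'etale morphism $X_{k'}\to X$ makes it a family over $k$. So we may assume that $k$ is separably closed, and then that $G$ and $X$ are connected.

Let $X^\circ$ be the $G$-stable dense open subset on which $\fg$ spans $T_X$, and choose $y\in X^\circ(k)$. The orbit of $y$ is open, hence dense. Given $x\in X(\bar k)$, take $\lambda,\gamma,f$ from lemma \ref{oneline}. They are defined over a finite extension $\kappa=k(a_1,\dots,a_n)$. Let $TX$ be the total space of the tangent bundle, and let $j\in TX(\kappa)$ be the derivative of $f$ at $0$. Let $R$ be the henselian local ring of $TX\times\A^n$ at $(j,a_1,\dots,a_n)$. Its residue field is $\kappa$.

We apply lemma \ref{patch} with $P=t$, so that $C=\Spec R[u]$ with $u=t^{-1}$. Let $\Sigma=V(u^2)$, and let $\xi:\Sigma\to X$ correspond to $\Spec R\to TX$. Take
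$$M=G,\qquad\Psi(g,w)=g\lambda(w^{-1})y,\qquad\phi_0=f,\qquad m_0=\gamma.$$
Here $\Lambda$ is the image of $\fg\otimes\kappa[[t]]$. It is a lattice because $f(\Gm)\subset X^\circ$. The action therefore gives a generically surjective morphism $\fg\otimes\cO\to\cN$ on all of $\PP^1_\kappa$. Its image is globally generated, so has no $H^1$. Its cokernel $\mathcal Q$ is torsion. Hence $H^1(\cN)=0$ and $H^0(\cN)\to H^0(\mathcal Q)$ is surjective. This implies that \eqref{onto} is surjective.

We obtain $\phi:\A^1_R\to X$ and $g\in G(R[u]/u^2)$ with $\phi|_\Sigma=g\xi$. Replacing $\phi$ by $g(0)^{-1}\phi$, we may assume that $g(0)=1$. Spread these data out over an \'etale neighbourhood $M'$ of the chosen point of $TX\times\A^n$. We get $\Phi:M'\times\A^1\to X$ and a smooth morphism $\pi:M'\to TX$. The map $e=\Phi(-,0)$ is the composite of $\pi$ with $TX\to X$, so $\Phi$ is a family of lines. Moreover $\dot\Phi(m)\equiv\pi(m)$ modulo $\fg\,e(m)$. The image of $\pi$ is open and contains $j$. So it contains a nonempty open subset of $T_xX$, and such a subset spans $T_xX$.
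\end{proof}

\section{Applications and comments}\label{s:app}

Choudhury's theorem covers quotients $G/H$ formed in the Nisnevich topology, and \cite{wen} covers split toric varieties. Theorem \ref{dense} gives the following larger classes.

\begin{corollary}
Conjecture \ref{conj} holds for the following $X\in Sm/k$.
\begin{enumerate}
\item In characteristic zero, every $X$ with an algebraic group action that has a dense geometric orbit. This includes all smooth spherical varieties.
\item Over any field, every homogeneous variety of a smooth algebraic group with smooth geometric stabilisers, and every smooth equivariant embedding of such a variety. This includes smooth toric varieties of non-split tori.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case the orbit map onto the dense geometric orbit is smooth, so $\fg$ spans the tangent spaces along that orbit.
\end{proof}

The rest of the paper proves theorem \ref{sharp}. We borrow two ideas from Ayoub \cite{ay1,ay2}. One is to work over an $\A^1$-rigid base. The other is to move a divisor class on a surface singularity whose tangent cone is the cone over a cuspidal cubic. We realise this motion by explicit matrices.

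Put
$$q=y^2z-x^3+z^4\in k[x,y,z].$$
The partial derivatives are $-3x^2$, $2yz$ and $y^2+4z^3$. So in every characteristic the surface $q=0$ is singular only at the origin.

Let $U$ be an affine scheme smooth over $\A^3$, let $o\in U(k)$ lie above the origin, and put $A=\cO^h_{U,o}$. Let $Q$ be the $U$-scheme of $2\times2$ matrices with determinant $q$. Write $s$ for the coordinate of $\A^1_U$, and define an \'etale $\A^1_U$-scheme
$$W=\{\zeta:\ \zeta+y\zeta^4=s^3,\ \ 1+4y\zeta^3\neq0\}.$$
The morphism $W\to\A^1_U$ is an isomorphism over $y=0$. On $W$ consider
$$\mathbf M=\begin{pmatrix}z-y\zeta& x^2+sxy+s^2y^2\\ x-sy& y^2+z^3+z^2y\zeta+zy^2\zeta^2+y^3\zeta^3\end{pmatrix}.$$
Its determinant is $q-y^3(\zeta+y\zeta^4-s^3)=q$. For $i=0,1$ the section $s=i$ lifts uniquely to $\Spec A\to W$. Let $\mathbf M_i\in Q(A)$ be the pullback of $\mathbf M$.

\begin{lemma}\label{section}
Let $X\in Sm/k$ and let $\rho:Q\to X$ be a $k$-morphism. If conjecture \ref{conj} holds for $X$, then $\rho(\mathbf M_0)=\rho(\mathbf M_1)$ in $\pia(X)(A)$.
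\end{lemma}

\begin{proof}
Let $U^*\subset U$ be the complement of the fibre over the origin. At each point of $W\times_UU^*$ some entry of $\mathbf M$ is a unit, since otherwise $q$ would lie in the square of the maximal ideal. So, Zariski locally there, elementary row and column operations take $\mathbf M$ to $\diag(1,q)$. Each such operation is an $\A^1$-homotopy in $Q$. Hence $\rho(\mathbf M)$ and $\rho(\diag(1,q))$ define the same section of $F=a_{Nis}(\pia(X))$ on $W\times_UU^*$.

The schemes $W$ and $\A^1_{U^*}$ form an elementary distinguished square over $\A^1_U$. So these sections glue to $\sigma\in F(\A^1_U)$. The values of $\sigma$ at $s=0$ and $s=1$, restricted to $A$, are the two classes in question.
\end{proof}

To distinguish the two classes, let $U'\to U$ be a finite morphism with one point above $o$, such that $U'$ is also smooth over $\A^3$. Let $Z\subset U'$ be the inverse image of $\{q=0\}\setminus\{0\}$. For a smooth $U$-scheme $V$, let $\cP(V)$ be the groupoid of line bundles on $Z\times_UV$. This scheme is smooth over $k$, so $\cP$ is an $\A^1$-invariant Nisnevich stack. A matrix $M\in Q(V)$ is locally equivalent to $\diag(1,q)$ near each point of $Z\times_UV$. So the cokernel of its transpose defines an object $\cL(M)$ of $\cP(V)$.

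\begin{lemma}\label{fitting}
The line bundles $\cL(\mathbf M_0)$ and $\cL(\mathbf M_1)$ on $Z\times_U\Spec A$ are not isomorphic.
\end{lemma}

\begin{proof}
The ring $A'=A\otimes_{\cO(U)}\cO(U')$ is regular local, and $x,y,z$ are part of a regular system of parameters. The cokernel of the transpose of $\mathbf M_i$ over $A'$ is killed by $q$ and has projective dimension one. So it is a maximal Cohen--Macaulay $A'/q$-module. It is therefore the module of sections of $\cL(\mathbf M_i)$, because the locus $x=y=z=0$ has codimension two in $\Spec A'/q$.

If the line bundles were isomorphic, the two cokernels would have the same Fitting ideals. So the entries of $\mathbf M_0$ and of $\mathbf M_1$ would generate the same ideal of $A'$. But in $\fm_{A'}/\fm_{A'}^2$ they span the distinct subspaces $\langle x,z\rangle$ and $\langle x-y,z-y\rangle$.
\end{proof}

\begin{lemma}\label{detect}
Let $X\in Sm/k$, let $c:X\to\cA$ be a morphism to an $\A^1$-invariant Nisnevich sheaf of sets, and let $\alpha\in\cA(U)$. For smooth $U$-schemes $V$ put
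$$X_\alpha(V)=\{f\in X(V):c(f)=\alpha|_V\}.$$
Suppose that a $k$-morphism $\rho:Q\to X$ sends each $Q(V)$ into $X_\alpha(V)$. Suppose also that there is a morphism $\Theta:X_\alpha\to\cP$ with $\Theta(\rho(M))\cong\cL(M)$ for all $M\in Q(V)$. Then conjecture \ref{conj} fails for $X$.
\end{lemma}

\begin{proof}
Write $L$ for motivic localisation. Since $U$ is smooth, $L$ commutes with restriction to smooth $U$-schemes. Over $U$, the space $LX_\alpha$ is the fibre of $LX\to\cA$ over $\alpha$; see \cite[Proposition 3.15]{hoy}. Indeed, $L$ is obtained by iterating Nisnevich localisation and the singular construction. Both preserve this fibre, because $\cA$ is a discrete $\A^1$-invariant sheaf.

Thus $(LX_\alpha)(V)$ is a union of components of $(LX)(V)$. The morphism $\Theta$ factors through $LX_\alpha$, because $\cP$ is an $\A^1$-invariant Nisnevich stack. So two elements of $X_\alpha(A)$ with the same class in $\pia(X)(A)$ have isomorphic images under $\Theta$. Now apply lemmas \ref{section} and \ref{fitting}.
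\end{proof}

\begin{proof}[Proof of theorem \ref{sharp} (1) and (2)]
Let $X$ be the variety of $2\times2$ matrices with $\det\neq1$, on which $SL_2$ acts by left multiplication. Take $U=U'=\A^3\setminus\{q=1\}$, $\cA=\A^1\setminus\{1\}$, $c=\det$ and $\alpha=q$. Then $X_\alpha=Q$, and lemma \ref{detect} applies with $\Theta=\cL$. This proves (1).

For (2), take $X\sqcup\{0\}\sqcup\{1\}$, with unit $1$ and with every product of two non-units equal to $0$. Extend $c$ to a morphism to $\cA\sqcup\{0,1\}$. The fibre over $\alpha$ is unchanged, so the lemma applies again.
\end{proof}

From now on $k$ is perfect of characteristic $p>0$. For the homogeneous example, a logarithmic $2$-form will play the part of the determinant, and the matrix will be recovered as a Jacobian matrix.

For a homomorphism $R\to B$ of $k$-algebras, recall the inverse Cartier operator
$$C^{-1}:\Omega^2_{B/R}\to\Omega^2_{B/R}/d\Omega^1_{B/R},\qquad f\,da\wedge db\mapsto f^p(ab)^{p-1}da\wedge db.$$
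Call $\omega$ \emph{logarithmic} if $C^{-1}\omega$ is the class of $\omega$. We use two consequences of Cartier's theorem \cite[Theorem 7.2]{katz}. If $B$ is smooth over $R$, the kernel of $d:B\to\Omega^1_{B/R}$ is the subring $R\cdot B^p$. If $B$ is smooth over $R=k$, then $C^{-1}$ is injective.

Let $\cA$ be the Nisnevich sheaf of logarithmic $2$-forms on $Sm/k$. It is $\A^1$-invariant. To see this, grade the forms on $\A^1_V$, for $V$ affine, by giving $t$ and $dt$ weight one. The injective map $C^{-1}$ multiplies weights by $p$, so the top weight of a nonzero logarithmic form is zero.

Consider an algebra $B=R[\xi_1,\xi_2]/(\xi_1^p-w_1,\xi_2^p-w_2)$ with $w_i\in R$, and write $d\xi=d\xi_1\wedge d\xi_2$. The $R$-module $\Omega^2_{B/R}/d\Omega^1_{B/R}$ is free on $(\xi_1\xi_2)^{p-1}d\xi$. Hence
\begin{equation}\label{log}
f\,d\xi\text{ is logarithmic}\iff f^p\text{ is the coefficient of }(\xi_1\xi_2)^{p-1}\text{ in }f.
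\end{equation}

\begin{definition}
Put
$$B_0=k[\xi_1,\xi_2]/(\xi_1^p,\xi_2^p),\qquad\omega_0=\big(1+(\xi_1\xi_2)^{p-1}\big)d\xi.$$
Let $H\subset GL(B_0)=GL_{p^2}$ be the group scheme of algebra automorphisms that preserve $\omega_0$, and put $X=GL_{p^2}/H$. A \emph{volume algebra} over $R$ is a pair $(B,\omega)$, with $\omega\in\Omega^2_{B/R}$, which is fppf locally isomorphic to $(B_0,\omega_0)\otimes R$.
\end{definition}

The scheme $X$ is a smooth quasi-projective homogeneous variety. Its $R$-points are the isomorphism classes of volume algebras equipped with an $R$-basis.

Let $(B,\omega)$ be a volume algebra. By descent, $\Omega^1_{B/R}$ is projective of rank two, $\omega$ is a logarithmic generator of $\Omega^2_{B/R}$, and $b^p\in R$ for every $b\in B$. The ring homomorphism $\varphi:B\to R$, $b\mapsto b^p$, satisfies $d\varphi(r)=0$ for $r\in R$. So it induces a map $\varphi_*:\Omega^\bullet_{B/R}\to\Omega^\bullet_{R/k}$, which commutes with $d$ and $C^{-1}$. We obtain a morphism
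$$c:X\to\cA,\qquad(B,\omega)\mapsto\varphi_*\omega.$$

The following normal form is of a kind familiar from the theory of Lie algebras of Cartan type.

\begin{lemma}\label{normal}
Let $B=R[\xi_1,\xi_2]/(\xi_1^p-w_1,\xi_2^p-w_2)$. If $f\in B^\times$ and $f\,d\xi$ is logarithmic, then $(B,f\,d\xi)$ is a volume algebra.
\end{lemma}

\begin{proof}
After adjoining $p$-th roots of the $w_i$ and translating, we may assume that $w_1=w_2=0$. Rescaling $\xi_1$ makes the constant term of $f$ equal to $1$. Let $a\xi^\nu$ be a term of $f$ of least positive degree. If $\nu_i\neq p-1$ for some $i$, apply to $f\,d\xi$ the automorphism
$$\xi_i\mapsto\xi_i-a(\nu_i+1)^{-1}\xi_i\xi^\nu$$
which fixes the other variable. It removes this term, and otherwise changes only terms of higher degree. After finitely many steps $f=1+a(\xi_1\xi_2)^{p-1}$. The form is still logarithmic, so \eqref{log} gives $a=1$.
\end{proof}

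\begin{proof}[Proof of theorem \ref{sharp} (3)]
We verify the hypotheses of lemma \ref{detect} for $c:X\to\cA$.

\emph{The base.} Let $U$ be the \'etale scheme over $\Spec k[x,y,z,w_1,w_2]$ obtained by adjoining $\epsilon$ with
$$\epsilon=1+\epsilon^pq^{p(p-1)}(w_1w_2)^{p-1}.$$
The equation shows that $\epsilon$ is a unit. Let $o$ be the point where $\epsilon=1$ and the other coordinates vanish. For an $\cO(U)$-algebra $R$ put
$$B_R=R[\xi_1,\xi_2]/(\xi_1^p-w_1,\xi_2^p-w_2),\qquad f=1+\epsilon q^{p-1}(\xi_1\xi_2)^{p-1},\qquad\omega=qf\,d\xi.$$
Then $f^p=\epsilon$, and $\omega$ is logarithmic by \eqref{log}. The map $\varphi_*$ is defined for $B_R$ in the same way as before, and we put
$$\alpha=\varphi_*\omega=\epsilon q^p\,dw_1\wedge dw_2\in\cA(U).$$
Let $U'=\Spec B_{\cO(U)}$. It is finite over $U$, with one point above $o$. It is \'etale over $\Spec k[x,y,z,\xi_1,\xi_2]$, hence smooth over $\A^3$.

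\emph{The morphism $\rho$.} For a $2\times2$ matrix $M=(m_{ij})$ over $R$, put
$$B_M=R[\eta_1,\eta_2]\big/\big(\eta_i^p-m_{i1}^pw_1-m_{i2}^pw_2\big)_{i=1,2}.$$
Let $\iota_M:B_M\to B_R$ send $\eta_i$ to $m_{i1}\xi_1+m_{i2}\xi_2$. It becomes an isomorphism after inverting $\Delta=\det M$.

We claim that its image contains $\Delta^{p-1}B_R$. The claim involves only $M$ and the $w_i$, so it suffices to treat the polynomial ring $R=k[m_{ij},w_1,w_2]$. Both algebras are free over $R$, and $R=R[1/\Delta]\cap R_{(\Delta)}$. So we may pass to the discrete valuation ring $R_{(\Delta)}$. There, linear changes of the generators reduce us to $M=\diag(1,\Delta)$. The image is then generated by $\xi_1$ and $\Delta\xi_2$, and it contains $\Delta^{p-1}\xi_1^i\xi_2^j$ for all $i,j<p$. This proves the claim.

Now let $R=\cO(Q)$, and let $M$ be the universal matrix, so that $\Delta=q$. By the claim, $f=\iota_M(f_M)$ for some $f_M\in B_M$. It is a unit, since $f_M^p=\epsilon$. The form $\omega_M=f_M\,d\eta_1\wedge d\eta_2$ is mapped to $\omega$ by $\iota_M$. So it satisfies the equation in \eqref{log} after inverting $q$. Since $Q$ is flat over $U$, the element $q$ is not a zero divisor in $R$, and $\omega_M$ is logarithmic.

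By lemma \ref{normal}, $(B_M,\omega_M)$ is a volume algebra. With its monomial basis it defines $\rho:Q\to X$. Since $\varphi\circ\iota_M=\varphi$, we have $\varphi_*\omega_M=\varphi_*\omega$. Therefore $\rho$ sends $Q(V)$ into $X_\alpha(V)$.

\emph{The morphism $\Theta$.} Let $V=\Spec R$ be smooth over $U$, and let $(B,\omega')$ be a volume algebra over $R$ with $\varphi_*\omega'=\alpha$. For $b\in B$ we have $db\wedge\omega'=0$, because $\Omega^3_{B/R}=0$. Apply $\varphi_*$ and cancel the nonzerodivisor $\epsilon q^p$. This gives
$$d(b^p)\wedge dw_1\wedge dw_2=0\quad\text{in }\Omega^3_{R/k}.$$
Thus the element $b^p$ of $R$ has zero differential relative to $k[w_1,w_2]$. By Cartier's theorem it lies in $R^p[w_1,w_2]$, which is the set of $p$-th powers of $B_R$. The ring $B_R=\cO(U'\times_UV)$ is reduced. So there is a unique $R$-algebra homomorphism
$$\iota:B\to B_R\qquad\text{with}\qquad\iota(b)^p=b^p.$$
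Its formation is compatible with change of $V$.

The map $\varphi_*$ is injective on $\Omega^2_{B_R/R}$, since it sends $a\,d\xi$ to $a^p\,dw_1\wedge dw_2$. Hence $\iota$ maps $\omega'$ to $\omega$. It follows that
$$B_R\otimes_B\Omega^1_{B/R}\to\Omega^1_{B_R/R}$$
is a map of projective modules of rank two whose determinant generates the ideal $(q)$. As before, it is locally equivalent to $\diag(1,q)$ near each point of $Z\times_UV$. So its cokernel restricts to a line bundle on $Z\times_UV$. These line bundles are natural in $V$, and they define $\Theta:X_\alpha\to\cP$.

For $(B,\omega')=(B_M,\omega_M)$, uniqueness gives $\iota=\iota_M$, and the displayed map is the transpose of $M$. Therefore $\Theta(\rho(M))\cong\cL(M)$. By lemma \ref{detect}, conjecture \ref{conj} fails for $X=GL_{p^2}/H$. Finally, $H$ is not smooth by theorem \ref{dense}, so it is not reduced, as $k$ is perfect.
\end{proof}

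\begin{thebibliography}{99}

\bibitem{art} M. Artin. \emph{Algebraic approximation of structures over complete local rings}. Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem{ay1} J. Ayoub. \emph{Un contre-exemple \`a la conjecture de $\A^1$-connexit\'e de F. Morel}. C. R. Math. Acad. Sci. Paris 342 (2006), 943--948.

\bibitem{ay2} J. Ayoub. \emph{Counterexamples to F. Morel's conjecture on $\pi_0^{\A^1}$}. C. R. Math. Acad. Sci. Paris 361 (2023), 1087--1090.

\bibitem{bhs1} C. Balwe, A. Hogadi, A. Sawant. \emph{$\A^1$-connected components of schemes}. Adv. Math. 282 (2015), 335--361.

\bibitem{bhs2} C. Balwe, A. Hogadi, A. Sawant. \emph{Strong $\A^1$-invariance of $\A^1$-connected components of reductive algebraic groups}. J. Topol. 16 (2023), 634--649. Corrigendum, arXiv:2601.22555.

\bibitem{bs} C. Balwe, A. Sawant. \emph{$R$-equivalence and $\A^1$-connectedness in anisotropic groups}. Int. Math. Res. Not. (2015), no. 22, 11816--11827.

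\bibitem{cz} Q. Chen, Y. Zhu. \emph{$\A^1$-curves on log smooth varieties}. arXiv:1407.5476.

\bibitem{ch} U. Choudhury. \emph{On a conjecture of Morel}. arXiv:1209.0484. See also \emph{Connectivity of motivic $H$-spaces}, Algebr. Geom. Topol. 14 (2014), 37--55.

\bibitem{cthk} J.-L. Colliot-Th\'el\`ene, R.T. Hoobler, B. Kahn. \emph{The Bloch--Ogus--Gabber theorem}. Fields Inst. Commun. 16 (1997), 31--94.

\bibitem{ekw} E. Elmanto, G. Kulkarni, M. Wendt. \emph{$\A^1$-connected components of classifying spaces and purity for torsors}. arXiv:2104.06273.

\bibitem{gab} O. Gabber. \emph{$K$-theory of Henselian local rings and Henselian pairs}. Contemp. Math. 126 (1992), 59--70.

\bibitem{gro} M. Gromov. \emph{Oka's principle for holomorphic sections of elliptic bundles}. J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem{hoy} M. Hoyois. \emph{The six operations in equivariant motivic homotopy theory}. Adv. Math. 305 (2017), 197--279.

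\bibitem{jar} J.F. Jardine. \emph{Motivic symmetric spectra}. Doc. Math. 5 (2000), 445--552.

\bibitem{katz} N. Katz. \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}. Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem{kol} J. Koll\'ar. \emph{Specialization of zero cycles}. Publ. Res. Inst. Math. Sci. 40 (2004), 689--708.

\bibitem{mil} J.S. Milne. \emph{Algebraic groups}. Cambridge University Press, 2017.

\bibitem{mor} F. Morel. \emph{$\A^1$-algebraic topology over a field}. Lecture Notes in Mathematics 2052, Springer, 2012.

\bibitem{mv} F. Morel, V. Voevodsky. \emph{$\A^1$-homotopy theory of schemes}. Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem{pop} D. Popescu. \emph{General N\'eron desingularization and approximation}. Nagoya Math. J. 104 (1986), 85--115.

\bibitem{ss} J. Schmidt, F. Strunk. \emph{Stable $\A^1$-connectivity over Dedekind schemes}. Ann. K-Theory 3 (2018), 331--367.

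\bibitem{wen} M. Wendt. \emph{On the $\A^1$-fundamental groups of smooth toric varieties}. Adv. Math. 223 (2010), 352--378.

\end{thebibliography}
\end{document}
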